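\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[noadjust]{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{New Upper Bounds on the Length of Parity-Check Matrices with Fixed Column Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic question about low-density parity-check codes is how many columns a matrix with $m$ rows over a fixed finite field can have if every column has weight at most $r$ and any $k$ columns are linearly independent. For fixed $r$ and large $k$, the exponent of $m$ exceeds $r/2$ by a term of order $1/k$. The coefficient $c(r)$ of this term is known to be at least $r/2$, while the known upper bounds are $r$ for even $r$ and about $4r/3$ for odd $r$.

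In this work, it is shown that $c(r)=r/2+O(\log r)$, and that $c(r)\le r/2+1$ whenever $r+2$ is a power of two. The upper bound is improved for every $r\ge6$. The proof builds many sparse combinations of columns from walks in a graph and then doubles them repeatedly. The bounds are uniform in $k$. As two applications, estimates are obtained for even covers of hypergraphs and for $B_\ell$ codes over large alphabets.

\medskip
\noindent{\it Keywords:} Sparse parity-check matrices, even covers, Moore bound, $B_\ell$ codes
\end{abstract}

\section{Introduction}

In a code with a sparse parity-check matrix, each symbol takes part in only a few checks. This makes updates and syndrome computations cheap, but it also limits the length of the code. Let $N_q(m,k,r)$ be the largest number of columns of a matrix over $\mathbb F_q$ with $m$ rows, in which each column has at most $r$ nonzero entries and any set of at most $k$ columns is linearly independent. Thus $N_q(m,k,r)$ is the largest length of a code with $m$ checks, column weight at most $r$ and minimum distance greater than $k$.

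This function was studied by Lefmann, Pudl\'ak and Savick\'y \cite{LPS}. Their probabilistic argument gives
\begin{equation}\label{random}
N_q(m,k,r)=\Omega\big(m^{\frac r2+\frac{r}{2(k-1)}}\big)
\end{equation}
for fixed $q,k,r$. When $k$ is a power of two, they proved the upper bound $O(m^{\lceil kr/(k-1)\rceil/2})$ for binary matrices. See \cite{Lef} for other fields, and see \cite{BHL} for logarithmic improvements of (\ref{random}). This upper bound is tight when $k-1$ divides $r$. However, because of the ceiling, its exponent never falls below $(r+1)/2$, so it does not describe the range $k>r$.

To discuss this range, put
\[
c(r)=\sup_q\ \limsup_{k\to\infty}\ k\Big(\limsup_{m\to\infty}\frac{\log N_q(m,k,r)}{\log m}-\frac r2\Big).
\]
By (\ref{random}), $c(r)\ge r/2$. For even $r$, one can view each column as an edge joining its two halves, and the Moore bound for graphs \cite{AHL} gives $c(r)\le r$. Naor and Verstra\"ete \cite{NV} treated all $r$ through a more delicate reduction to graphs, and their bound on $c(r)$ is about $4r/3$. Feige \cite{Fei} conjectured the corresponding trade-off when $k$ grows with $m$. After the work in \cite{GKM,HKM}, this hypergraph Moore bound was recently proved in \cite{BKNPW,SH}. To our knowledge, these papers do not reduce the above bounds on $c(r)$. This leaves the question of whether the coefficient $r/2$ of the random construction is essentially the correct one.

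In this paper, we show that it is correct up to an additive logarithmic term:
\[
\frac r2\le c(r)\le\Big\lceil\frac r2\Big\rceil+32\log\Big\lceil\frac r2\Big\rceil\qquad(r\ge6).
\]
When $r+2$ is a power of two, we obtain the exponent $r/2+1/\lfloor 2k/(r+2)\rfloor$, so that $c(r)\le r/2+1$. For $r=2$, this formula is the Moore bound for graphs. More generally, for all $r\ge 6$ and $k\ge8$, the exponent of $m$ is
\[
\frac r2+\frac r{2k}\Big(1+O\Big(\frac1{\sqrt k}+\frac{\log r}{r}\Big)\Big).
\]
We do not determine the exponent exactly, and we obtain nothing new for $r\le5$.

Two ingredients of the proof are known. One is the counting of walks, as in \cite{AHL,NV}. The other is the repeated pairing of vectors that agree on many positions, which underlies the upper bound of \cite{LPS} and also Wagner's algorithm \cite{Wag}. We apply the pairing to walks rather than to columns. There are far more walks than columns, so two walks may overlap and their difference may collapse. The main work is to exclude this collapse.

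The rest of the paper is arranged as follows. Section \ref{s2} fixes the notation and recalls the known tools. Section \ref{s3} constructs systems of sparse combinations from walks, and Section \ref{s4} shows how to double them. The upper bounds are derived in Section \ref{s5}. Section \ref{s6} contains the two applications, and Section \ref{s7} lists some remaining questions.

\section{Preliminaries}\label{s2}

We begin with the notation used in the paper.
\begin{itemize}
\item[1)] We write $[n]=\{1,\dots,n\}$. Logarithms are to base $2$.
\item[2)] Throughout, $r\ge6$, $s=\lfloor r/2\rfloor$ and $h=\lceil r/2\rceil$. We put $\nu=1$ for even $r$ and $\nu=2$ for odd $r$.
\item[3)] $\Sigma$ is an alphabet of size $M\ge2$. Elements of $\Sigma^r$ are called words, and $x|_S$ is the restriction of a word $x$ to $S\subseteq[r]$.
\item[4)] Let $\mathbf e_{c,z}$, for $(c,z)\in[r]\times\Sigma$, be the standard basis of $\mathbb Z^{[r]\times\Sigma}$. We put $\pi_S(x)=\sum_{c\in S}\mathbf e_{c,x_c}$.
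\item[5)] For $\mathcal C\subseteq\Sigma^r$ and $f\in\mathbb Z^{\mathcal C}$, we put $\|f\|=\sum_x|f(x)|$ and $\pi(f)=\sum_xf(x)\pi_{[r]}(x)$. The indicator vector of a word $x$ is $\mathbf 1_x$.
\end{itemize}

\begin{definition}
A vector $f\in\mathbb Z^{\mathcal C}$ is a \emph{relation} if $\pi(f)=0$ and $|f(x)|=1$ for some $x$. The set $\mathcal C$ is \emph{$k$-free} if it has no relation $f$ with $\|f\|\le k$.
\end{definition}

\begin{lem}\label{reduce}
For $k\ge2$, there is a $k$-free set of size $N_q(m,k,r)$ over an alphabet of size $M=qm$.
\end{lem}
\begin{proof}
Let $\Sigma=[m]\times\mathbb F_q$. Write each column of an extremal matrix as a sum of $r$ scalar multiples of unit vectors, allowing zero scalars. The list of these $r$ pairs (row, scalar) is a word, and distinct columns give distinct words. A relation $f$ gives a vanishing linear combination of at most $\|f\|$ columns. This combination is nontrivial because one coefficient is $\pm1$.
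\end{proof}

The next lemma is the pairing argument of \cite{LPS}, in the form that we need.

\begin{lem}\label{pair}
Let $\mathcal C$ be $k$-free, and let $Y\subseteq\mathbb Z^{\mathcal C}$ consist of vectors of norm at most $t$. Assume that
\begin{itemize}
\item[(i)] every $g\in Y$ has a \emph{private word}, that is, a word $x$ with $|g(x)|=1$ and $g'(x)=0$ for all other $g'\in Y$;
\item[(ii)] $\pi(g)=\sum_{l=1}^w\sigma_l\mathbf e_{c_l,z_l(g)}$ for all $g\in Y$, where the signs $\sigma_l$ and the positions $c_l$ do not depend on $g$.
\end{itemize}
If $j\ge1$ satisfies $2^jt\le k$ and $w\le(2-2^{1-j})s$, then $|Y|\le(2^j-1)M^s$.
\end{lem}
\begin{proof}
We use induction on $j$. Divide $Y$ into at most $M^s$ groups according to the symbols $z_l(g)$ with $l\le\min\{w,s\}$. If $w\le s$, the difference of two members of a group would be a relation of norm at most $2t\le k$. Hence $|Y|\le M^s$. This covers the case $j=1$.

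If $w>s$, form at least $(|Y|-M^s)/2$ disjoint pairs inside the groups. Their differences have norm at most $2t$ and have private words. They satisfy (ii) with $2(w-s)\le(2-2^{2-j})s$ terms. By induction, $(|Y|-M^s)/2\le(2^{j-1}-1)M^s$.
\end{proof}

We also include the proof of (\ref{random}), since its dependence on $k$ is used in Section \ref{s6}.

\begin{lem}[cf.\ \cite{LPS}]\label{lower}
Let $k\ge2$ and $M\ge2k^3$. There is a set $\mathcal C\subseteq\Sigma^r$ with
\[
|\mathcal C|\ge 2^{-r-4}k^{-r}M^{\frac r2+\frac r{2(k-1)}}
\]
such that any set of at most $k$ vectors $\pi_{[r]}(x)$, $x\in\mathcal C$, is linearly independent over every field.
\end{lem}
\begin{proof}
Put $z=(M^{r/2}/(2k^{r+1}))^{1/(k-1)}\ge1$ and $N=zk^{-r}M^{r/2}\ge4$. Choose $\lfloor N\rfloor$ words independently and uniformly. Call $j$ of them bad if, in every position, each symbol that they use is used at least twice. The support of any linear dependency is bad.

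In one position, this event has probability at most $M^{j/2}(j/M)^j$. So the expected number of bad sets of size at most $k$ is at most
\[
\sum_{j=2}^k(Nk^rM^{-r/2})^j\le kz^k=N/2.
\]
After deleting one word from each, at least $N/2-1\ge N/4$ words remain for some choice. Finally, $(2k^{r+1})^{1/(k-1)}\le2^{r+2}$.
\end{proof}

Taking $M=\lfloor m/r\rfloor$ in Lemma \ref{lower} gives (\ref{random}).

\section{Systems from walks}\label{s3}

In this section, we construct many combinations of words in which only $2h$ symbols survive. We record only the few words that carry these symbols.

\subsection{Systems}

\begin{definition}\label{system}
A \emph{system} in $\mathcal C$ of length $t$ and weight $w$, with $T$ terminals, consists of
\begin{itemize}
\item signs $\varepsilon_1,\dots,\varepsilon_T\in\{\pm1\}$;
\item sets $S_1,\dots,S_T\subseteq[r]$ whose sizes sum to $w$ and differ by at most one;
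\item pairwise disjoint classes $\mathcal C_1,\dots,\mathcal C_T\subseteq\mathcal C$;
\item a probability distribution $\mu$ on $\mathcal C_1\times\dots\times\mathcal C_T$.
\end{itemize}
We require that each $\tau=(\tau_1,\dots,\tau_T)$ in the support of $\mu$ has a \emph{witness} $f_\tau\in\mathbb Z^{\mathcal C}$ such that
\begin{itemize}
\item[(W1)] $\|f_\tau\|\le t$;
\item[(W2)] $f_\tau$ agrees with $\sum_p\varepsilon_p\mathbf 1_{\tau_p}$ on $\mathcal C_1\cup\dots\cup\mathcal C_T$;
\item[(W3)] $\pi(f_\tau)=\sum_p\varepsilon_p\pi_{S_p}(\tau_p)$.
\end{itemize}
The system is \emph{$(D,\delta)$-spread} if, for all $\tau$, $p$ and $x$,
\[
\mu(\tau)\le\delta M^{-D}\qquad\text{and}\qquad\mu\{\tau:\tau_p=x\}\le\delta M^{-s}.
\]
\end{definition}

\begin{lem}\label{end}
Let $\mathcal C$ be $k$-free. If it has a $(D,\delta)$-spread system of length $t\le k/2$ and weight $w$, with $\delta<1$, then $D<w$.
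\end{lem}
\begin{proof}
If two distinct tuples $\tau,\tau'$ in the support had $\tau_p|_{S_p}=\tau'_p|_{S_p}$ for all $p$, then $f_\tau-f_{\tau'}$ would be a relation of norm at most $k$, by (W1)--(W3). So the support has at most $M^w$ elements, and $1\le\delta M^{w-D}$.
\end{proof}

\subsection{The initial system}

\begin{lem}\label{walk}
Let $a\ge2\nu$ be a multiple of $\nu$ with $2a\le k$. Let $\mathcal C$ be $k$-free with $|\mathcal C|=\Lambda M^{r/2+\theta}$, where $\theta\ge0$ and $\Lambda\ge2^{21}k^5$. Then $\mathcal C$ has a system of length $a$ and weight $2h$, with $2\nu$ terminals, which is $(h+a\theta,\,2^{21}k^5/\Lambda)$-spread.
\end{lem}
\begin{proof}
Write $N=|\mathcal C|$ and $K=\Lambda M^\theta$. We first define a bipartite multigraph whose two sides are copies of $\Sigma^h$. Its edges are called links. Each link consists of $\nu$ words and has an associated vector in $\mathbb Z^{\mathcal C}$.

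If $r$ is even, the links are the words $x\in\mathcal C$. The vector of $x$ is $\mathbf 1_x$, and its left and right ends are the two halves of $x$.

If $r$ is odd, we use pairs of overlapping words, as in \cite{NV,GKM}. Here $s\ge3$ and $k\ge8$. Partition $[r]$ into $Z,A,B$ with $|Z|=s$, $|A|=\lceil h/2\rceil$ and $|B|=\lfloor h/2\rfloor$. Then $2|B|\le2|A|\le3s/2$. Take a maximal family of disjoint pairs of words that agree on $Z\cup A$. By Lemma \ref{pair} with $t=j=2$, it has at most $3M^s$ pairs. Do the same for $Z\cup B$, and delete all words in the two families. At least $N/2$ words remain, and each is determined by its restriction to $Z\cup A$ and also by its restriction to $Z\cup B$.

Next, for each value of $x|_Z$, divide the remaining words with that value into groups of size $g=\lfloor N/(4M^s)\rfloor$, discarding fewer than $g$ words. The groups contain at least $N/4$ words in total. The links are the ordered pairs $(x,y)$ of distinct words in a common group. The vector of $(x,y)$ is $\mathbf 1_x-\mathbf 1_y$, its left end is $(x|_A,y|_B)$, and its right end is $(x|_B,y|_A)$. Note that
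\[
\pi(\mathbf 1_x-\mathbf 1_y)=\big(\pi_A(x)-\pi_B(y)\big)+\big(\pi_B(x)-\pi_A(y)\big).
\]
There are at least $(g-1)N/4\ge N^2/(32M^s)$ links, and a word lies in at most $2(g-1)$ of them. Moreover, $x$ together with either end determines $y$, and $y$ together with either end determines $x$.

Thus, for both parities, the set $E$ of links has the following properties:
\begin{itemize}
\item[(a)] $|E|\ge K^\nu M^h/32$;
\item[(b)] each word lies in at most $8|E|/N$ links;
\item[(c)] each word lies in at most two of the links at any given vertex;
\item[(d)] the image under $\pi$ of the vector of a link is a function of its left end plus a function of its right end.
\end{itemize}

Put $d=|E|/(4M^h)\ge K^\nu/128$, and repeatedly delete vertices of degree less than $d$. At least $|E|/2$ links remain. In the remaining graph, take a random walk with $b=a/\nu\ge2$ links. The first link is uniform and is traversed from left to right. Each later link is uniform among the links at the current vertex. Then every link of the walk is uniformly distributed. By (b), a given word lies in the first link with probability at most $16/N$, and the same holds for the last link. Each individual walk has probability at most
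\[
\frac{2}{|E|d^{b-1}}\le M^{-h}d^{-b}\le M^{-h}(128/K)^a.
\]
By (c), the probability that some word occurs twice in the walk is at most $2k^2/d\le1/2$.

Associate with a walk the alternating sum $f$ of the vectors of its links. By (d), the inner vertices cancel in $\pi(f)$. Call the $2\nu$ words of the first and last links the terminals. Then (W1) and (W3) hold with $t=a$ and with fixed signs and sets. The sets have sizes $h,h$ for even $r$, and $|A|,|A|,|B|,|B|$ for odd $r$.

To obtain (W2), place each word independently in $\mathcal C_p$ with probability $1/(8k)$ for each $p\in[2\nu]$, and in no class otherwise. Call a walk good if its words are distinct, its $p$th terminal lies in $\mathcal C_p$ for every $p$, and its other words lie in no class. A walk with distinct words is good with probability at least $(8k)^{-4}(1-\frac1{2k})^k\ge(8k)^{-4}/2$. So we can fix the classes in such a way that the random walk is good with probability at least $\eta=2^{-14}k^{-4}$. Let $\mu$ be the distribution of the tuple of terminals, conditioned on the walk being good. This is a system.

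Two good walks with the same terminals have the same $\pi(f)$. They must use the same set of words, since otherwise the difference of their vectors would be a relation of norm at most $2a\le k$. Hence at most $a!\le k^a$ good walks have given terminals, and
\[
\mu(\tau)\le\eta^{-1}M^{-h}(128k/K)^a\le\frac{2^{21}k^5}{\Lambda}M^{-h-a\theta}.
\]
Also, $\mu\{\tau:\tau_p=x\}\le16/(\eta N)\le(2^{21}k^5/\Lambda)M^{-s}$. This completes the proof.
\end{proof}

\section{Doubling a system}\label{s4}

In this section, we subtract two witnesses that agree on many of their surviving symbols. The difficulty is that they may share a terminal. We spread the uncancelled symbols evenly over the terminals, so that a shared terminal forces additional cancellation. Lemma \ref{pair} then shows that shared terminals are rare.

\begin{lem}\label{double}
Let $\mathcal C$ be $k$-free, and suppose that it has a $(D,\delta)$-spread system of length $t$ and weight $2u$, with $T$ terminals, where $\delta\le1/(8kT^2)$. Let $j\ge1$ and $1\le v\le u$ be integers such that
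\begin{equation}\label{cond}
2^{j+1}t\le k,\qquad 2u-v\le D,\qquad v-\Big\lfloor\frac vT\Big\rfloor\le(1-2^{-j})s.
\end{equation}
Then $\mathcal C$ has a system of length $2t$ and weight $2v$, with $2T$ terminals, which is $(2D-2u+v,\,4^{T+2}\delta)$-spread.
\end{lem}
\begin{proof}
By repeatedly removing an element from a largest set, choose $U_p\subseteq S_p$ whose sizes sum to $v$ and differ by at most one. In particular, $|U_p|\ge\lfloor v/T\rfloor$. Partition the support of $\mu$ into fibers according to the restrictions $\tau_p|_{S_p\setminus U_p}$, $p\in[T]$. There are at most $M^{2u-v}$ fibers. For $\tau,\tau'$ in the same fiber,
\begin{equation}\label{diff}
\pi(f_\tau-f_{\tau'})=\sum_{p=1}^T\varepsilon_p\big(\pi_{U_p}(\tau_p)-\pi_{U_p}(\tau'_p)\big).
\end{equation}

First, we remove shared terminals. Fix $p\in[T]$. Consider the pairs $(\tau,\tau')$ of distinct tuples in a common fiber with $\tau_p=\tau'_p$. Choose a maximal family of such pairs in which no word occurs as an entry in two different pairs. Let $Y_p$ be the set of the corresponding vectors $f_\tau-f_{\tau'}$.

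For each chosen pair there is an index $l$ with $\tau_l\ne\tau'_l$. By (W2), $\tau_l$ is a private word of $f_\tau-f_{\tau'}$ in $Y_p$. The $p$th summand of (\ref{diff}) vanishes, so condition (ii) of Lemma \ref{pair} holds with
\[
w=2(v-|U_p|)\le(2-2^{1-j})s.
\]
Therefore $|Y_p|\le2^jM^s\le kM^s/2$.

Altogether, at most $kT^2M^s$ words occur in the pairs chosen for the $T$ values of $p$. Delete every tuple that contains one of these words. The deleted mass is at most $kT^2\delta\le1/8$. By maximality, two distinct remaining tuples in a common fiber differ in every entry.

Second, we pair the tuples. Delete each fiber whose remaining mass is less than $M^{v-2u}/4$. The total mass left is at least $1/2$. For $\tau,\tau'$ in the remaining part $F$ of a fiber, define
\[
\omega(\tau,\tau')=\frac{\mu(\tau)\mu(\tau')}{\mu(F)}\le4\delta^2M^{-(2D-2u+v)}.
\]
The measure $\omega$ has mass at least $1/2$, and both of its marginals are at most $\mu$. By (\ref{cond}), the mass of the diagonal $\tau=\tau'$ is at most $4\delta M^{2u-v-D}\le4\delta\le1/4$. So the pairs with $\tau\ne\tau'$ have mass at least $1/4$.

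Finally, split each $\mathcal C_p$ uniformly at random into $\mathcal C_p^0$ and $\mathcal C_p^1$. Keep a pair $(\tau,\tau')$ if $\tau_p\in\mathcal C_p^0$ and $\tau'_p\in\mathcal C_p^1$ for all $p$. When $\tau\ne\tau'$, the $2T$ entries are distinct, so the pair is kept with probability $4^{-T}$. Fix a splitting for which the kept mass is at least $4^{-T-1}$, and normalize $\omega$ on the kept pairs.

Use the classes $\mathcal C_p^0,\mathcal C_p^1$, the signs $\varepsilon_p,-\varepsilon_p$, two copies of each $U_p$, and the witnesses $f_\tau-f_{\tau'}$. Conditions (W1) and (W2) are inherited, and (W3) is (\ref{diff}). Normalization multiplies $\omega$ by at most $4^{T+1}$, which gives both spread conditions.
\end{proof}

\begin{rem}\label{gap}
Write $D=u+\gamma$. Lemma \ref{double} replaces $(u,\gamma)$ by $(v,2\gamma)$, and the second condition in (\ref{cond}) allows $v=u-\lfloor\gamma\rfloor$. Thus the rounding does not affect $\gamma$. This is because a tuple may be paired with many others, whereas Lemma \ref{pair} uses disjoint pairs. It is the reason that the final loss is only logarithmic in $r$.
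\end{rem}

\section{Upper bounds on sparse parity-check matrices}\label{s5}

\subsection{A general bound}

\begin{definition}
For an integer $i\ge1$ and a real number $n>0$, put $u_i=h$ and
\[
u_{j-1}=\max\Big\{0,\ u_j-\Big\lfloor\frac n{2^j}\Big\rfloor\Big\},\qquad T_j=\nu2^{i-j+1}\qquad(1\le j\le i).
\]
The pair $(i,n)$ is \emph{admissible} for $r$ if $u_0=0$ and
\begin{equation}\label{adm}
u_{j-1}-\Big\lfloor\frac{u_{j-1}}{T_j}\Big\rfloor\le(1-2^{1-j})s\qquad(2\le j\le i).
\end{equation}
\end{definition}

\begin{thm}\label{main}
Let $(i,n)$ be admissible for $r$, and let $a\ge2\nu$ be a multiple of $\nu$ with $2^ia\le k$. Then every $k$-free set $\mathcal C\subseteq\Sigma^r$ satisfies
\[
|\mathcal C|<2^{2^{i+5}}k^6M^{\frac r2+\frac n{2^ia}}.
\]
The same bound holds for $N_q(m,k,r)$ with $M=qm$. In particular, $c(r)\le n$.
\end{thm}
\begin{proof}
Put $\theta=n/(2^ia)$, and suppose that $|\mathcal C|=\Lambda M^{r/2+\theta}$ with $\Lambda\ge2^{2^{i+5}}k^6$. Define
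\[
\delta_i=2^{21}k^5/\Lambda,\qquad\delta_{j-1}=4^{T_j+2}\delta_j\quad(2\le j\le i).
\]
We have $\sum_{j=2}^i(2T_j+4)\le2^{i+4}$ and $24+2i\le2^{i+4}$. Hence $\delta_j\le1/(8k4^i)$ for all $j\in[i]$. Also, $T_j\le2^i$ for $j\ge2$.

By a system of level $j$ we mean a $(u_j+n/2^j,\delta_j)$-spread system of length $2^{i-j}a$ and weight $2u_j$, with $T_j$ terminals. Lemma \ref{walk} gives a system of level $i$.

Suppose that a system of level $j$ exists and that $u_{j-1}>0$. Then $j\ge2$. Apply Lemma \ref{double} with $v=u_{j-1}$ and with $j-1$ in place of $j$. The three conditions in (\ref{cond}) follow from $2^ia\le k$, from $u_j-u_{j-1}\le n/2^j$, and from (\ref{adm}). By Remark \ref{gap}, the result is a system of level $j-1$.

Since $u_0=0$, we reach a system of some level $j\ge1$ with $u_{j-1}=0$. Its length is at most $k/2$, and its weight is $2u_j\le u_j+n/2^j$. This contradicts Lemma \ref{end}.

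The bound on $N_q(m,k,r)$ follows from Lemma \ref{reduce}. Taking $a$ as large as possible and letting $k\to\infty$ gives $c(r)\le n$.
\end{proof}

\subsection{Choice of the parameters}

\begin{lem}\label{pairs}
The following pairs are admissible.
\begin{itemize}
\item[(i)] $(1,2h)$, for every $r$.
\item[(ii)] $(2,4\lceil r/6\rceil)$, for even $r$.
\item[(iii)] $(i,2^i\gamma)$, for $r=2\gamma(2^i-1)$ with $\gamma$ a positive integer.
\item[(iv)] $(i,h+16h/2^i)$, whenever $i\ge4$ and $i2^i\le h$.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) is immediate. In (ii), $u_1=h-\lceil h/3\rceil\le2\lceil h/3\rceil$, so $u_0=0$. Condition (\ref{adm}) reads $\lceil u_1/2\rceil\le h/2$, and it holds since $u_1\le h-1$.

For the other two parts, write $x=2^{1-j}$. In (iii), we have $u_{j-1}=(1-x)n$ and $s=n-\gamma$. For $j\ge2$, the ratio $u_{j-1}/T_j=\gamma(2^{j-1}-1)$ is an integer and is at least $\gamma$. This gives (\ref{adm}).

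In (iv), put $y=h/2^i\ge i\ge4$. Then $n=h+16y\le2h$. Let $u=u_{j-1}$. If $u>0$, then
\begin{equation}\label{u}
u=h-\sum_{l=j}^i\Big\lfloor\frac n{2^l}\Big\rfloor\le h-nx+\frac n{2^i}+i\le(1-x)h-16xy+3y.
\end{equation}
For $j=1$, the right side is negative, so $u_0=0$. Now let $j\ge2$. We may assume that $u>(1-x)s\ge(h-1)/2$, since otherwise (\ref{adm}) is clear. As $T_j\le2^{i+1}x$ and $h\ge5$, we get $u/T_j\ge y/(5x)$. By (\ref{u}) and $h\le s+1$,
\[
u-\Big\lfloor\frac u{T_j}\Big\rfloor\le(1-x)s+2+3y-\Big(16x+\frac1{5x}\Big)y.
\]
Since $16x+1/(5x)\ge2\sqrt{16/5}>7/2$ and $y\ge4$, the right side is at most $(1-x)s$.
\end{proof}

\begin{cor}\label{cr}
For every $r\ge6$, we have $r/2\le c(r)\le h+32\log h$.
\end{cor}
\begin{proof}
The lower bound is (\ref{random}). If $h<16\log h$, use Lemma \ref{pairs}(i). Otherwise, choose $i$ with $2^i\le h/\log h<2^{i+1}$. Then $i\ge4$ and $i2^i\le h$, and Lemma \ref{pairs}(iv) applies.
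\end{proof}

\begin{cor}\label{exact}
Let $r=2\gamma(2^i-1)\ge6$ with positive integers $\gamma,i$, and let $k\ge2^{i+1}$. Then
\[
N_q(m,k,r)<2^{2^{i+5}}k^6(qm)^{\frac r2+\frac{\gamma}{\lfloor k/2^i\rfloor}}.
\]
In particular, $c(r)\le r/2+1$ when $r+2$ is a power of two.
\end{cor}
\begin{proof}
Apply Theorem \ref{main} and Lemma \ref{pairs}(iii) with $a=\lfloor k/2^i\rfloor$.
\end{proof}

\begin{cor}\label{all}
For all $r\ge6$, $k\ge8$, $q$ and $m$,
\[
N_q(m,k,r)<2^{32r}k^6(qm)^{\frac r2+\theta},\qquad\text{where}\quad
\theta=\frac r{2k}\Big(1+O\Big(\frac1{\sqrt k}+\frac{\log r}r\Big)\Big)
\]
and the implied constant is absolute.
\end{cor}
\begin{proof}
Let $L=\min\{\sqrt k,h/\log h\}$. If $L<16$, use Lemma \ref{pairs}(i) with $a=2\lfloor k/4\rfloor$. It gives $\theta\le(r+1)/(k-3)$, which suffices because $k$ or $r$ is bounded.

Otherwise, choose $i$ with $2^i\le L<2^{i+1}$, and let $a=2\lfloor k/2^{i+1}\rfloor\ge4$. Then $2^ia\ge k-2\sqrt k$, and Lemma \ref{pairs}(iv) gives $\theta\le h(1+32/L)/(k-2\sqrt k)$. In both cases $2^{i+5}\le32r$.
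\end{proof}

For small $r$, one can check (\ref{adm}) directly. The pair $(2,6)$ is admissible for $r=8$, with $(u_2,u_1,u_0)=(4,3,0)$. The pair $(3,8)$ is admissible for $r=9,10$, with $(u_3,\dots,u_0)=(5,4,2,0)$. Table \ref{tab} compares our bounds with the earlier ones. In particular:
\begin{itemize}
\item for even $r\ge6$, the bound $c(r)\le r$ is improved by Lemma \ref{pairs}(ii), or by the pair $(2,6)$ when $r=8$;
\item for odd $r\ge7$, Lemma \ref{pairs}(i) already gives $c(r)\le r+1<4r/3$.
\end{itemize}

\begin{table}[h]
\caption{Bounds on the coefficient $c(r)$}\label{tab}
\centering
\begin{tabular}{cccc}
\toprule
Column weight & Lower bound \cite{LPS} & Previous upper bound & This paper\\
\midrule
$r=6$ & $3$ & $6$ & $4$\\
$r=8$ & $4$ & $8$ & $6$\\
$r=10,12,14$ & $5,6,7$ & $10,12,14$ & $8$\\
$r=2^i-2\ge6$ & $r/2$ & $r$ & $r/2+1$ (Corollary \ref{exact})\\
$r\ge6$ even & $r/2$ & $r$ & $r/2+O(\log r)$ (Corollary \ref{cr})\\
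$r\ge7$ odd & $r/2$ & about $4r/3$ \cite{NV} & $r/2+O(\log r)$ (Corollary \ref{cr})\\
\bottomrule
\end{tabular}
\end{table}

\section{Applications: Even covers and $B_\ell$ codes}\label{s6}

In this section, we use two further features of Theorem \ref{main}. Its leading factor is polynomial in $k$, and for given $i$ this factor does not depend on $r$.

\subsection{Even covers of hypergraphs}

An \emph{even cover} of a hypergraph is a nonempty set of edges that covers every vertex an even number of times. Let $g_r(m,K)$ be the least $g$ such that every $r$-uniform hypergraph with $m$ vertices and at least $Km^{r/2}$ edges has an even cover of size at most $g$.

\begin{cor}
Fix $r\ge6$ and an admissible pair $(i,n)$. Let $K=K(m)$ satisfy $\log K/\log\log m\to\infty$ and $\log K=o(\log m)$. Then
\[
\Big(\frac r2-o(1)\Big)\frac{\log m}{\log K}\le g_r(m,K)\le(n+o(1))\frac{\log m}{\log K}.
\]
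Here one can take $n=r/2+O(\log r)$, and $n=r/2+1$ when $r+2$ is a power of two.
\end{cor}
\begin{proof}
A hypergraph has no even cover of size at most $k$ exactly when any set of at most $k$ of its incidence vectors is independent over $\mathbb F_2$. Fix $\lambda>0$ and let $k=\lfloor\lambda\log m/\log K\rfloor$. Then $k\to\infty$ and $k=K^{o(1)}$. By Theorem \ref{main}, such a hypergraph has at most $m^{r/2}K^{n/\lambda+o(1)}$ edges. By Lemma \ref{lower}, there is one with at least $m^{r/2}K^{r/(2\lambda)-o(1)}$ edges. Take $\lambda>n$ for the upper bound and $\lambda<r/2$ for the lower bound.
\end{proof}

\subsection{$B_\ell$ codes over large alphabets}

Call $\mathcal C\subseteq\Sigma^r$ a \emph{$B_\ell$ code} if every multiset of $\ell$ codewords is determined by the multisets of symbols that it shows in the $r$ positions. The version with sets of codewords describes separable codes for the compositional multiple-access channel, studied by D'yachkov et al.\ \cite{DPSV}. Let $R(\ell,M)$ be the upper limit of $r^{-1}\log_M|\mathcal C|$ for largest $B_\ell$ codes, as $r\to\infty$.

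\begin{cor}
Let $i\ge1$ and $a\ge2$ be integers with $2^ia\le2\ell$. Then, for every $M\ge2$,
\[
R(\ell,M)\le\frac12+\frac1{2a(2^i-1)}.
\]
Consequently, both the upper and the lower limit of $R(\ell,M)$ as $M\to\infty$ equal $\frac12+\frac1{4\ell}+O(\ell^{-3/2})$.
\end{cor}
\begin{proof}
The positive and negative parts of a relation have equal norms. If this norm is at most $\ell$, adding the same codewords to both parts gives two different multisets of size $\ell$ that show the same symbols. So a $B_\ell$ code is $2\ell$-free.

Append a bounded number of constant positions so that the length becomes $2\gamma(2^i-1)$. The first assertion follows from Theorem \ref{main} and Lemma \ref{pairs}(iii). Taking $2^i=\Theta(\sqrt\ell)$ and $a=\lfloor2\ell/2^i\rfloor$ gives $a(2^i-1)=2\ell-O(\sqrt\ell)$. In the other direction, Lemma \ref{lower} with $k=2\ell$ gives $R(\ell,M)\ge\frac12+\frac1{4\ell-2}-\log_M(4\ell)$ for large $M$.
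\end{proof}

\section{Conclusions}\label{s7}

In this paper, we combined walks with repeated doubling to bound the length of parity-check matrices of fixed column weight $r$. The coefficient $c(r)$ of the second-order term of the exponent is now known up to an additive $O(\log r)$, and up to an additive $1$ for infinitely many $r$.

Several questions remain. We do not know whether $c(r)-r/2$ is bounded, or whether it is positive for any $r\ge3$. The important case $r=3$ is not covered by our results. It is also open whether the error term $O(1/\sqrt k)$ in Corollary \ref{all} can be reduced to $O(1/k)$, which would match (\ref{random}).

\end{document}
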